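\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{re}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\numberwithin{equation}{section}

\title[Outer and ambient Lipschitz equivalence]{Outer and ambient Lipschitz equivalence in the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P10, 51F30, 57Q35}

\begin{document}

\begin{abstract}
Let $X$ be a closed semialgebraic set of dimension $k$. We associate with $X$ a semialgebraic set $D(X)$ with a free involution, its thick deleted product. If $2n\ge 3k+3$, then $X$ has a bi-Lipschitz embedding into $\R^n$ if and only if there is an equivariant map $D(X)\to S^{n-1}$. If $2n\ge 3k+4$, then the homotopy classes of such maps classify the semialgebraic bi-Lipschitz embeddings of $X$ into $\R^n$ up to ambient Lipschitz equivalence. Both bounds are sharp. We prove the corresponding theorems for germs as well.
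\end{abstract}

\maketitle

\section{Introduction}

A semialgebraic subset of $\R^n$ can be studied up to bi-Lipschitz homeomorphisms for its length metric (inner equivalence), for the Euclidean distance (outer equivalence), or up to bi-Lipschitz homeomorphisms of the whole of $\R^n$ (ambient equivalence). Knots show that the last two relations differ, and they differ even for complex surface germs \cite{NP}. The difference is not purely topological. Answering a question of Fernandes and Jelonek, Birbrair and Gabrielov \cite{BG} constructed infinitely many surface germs in $\R^4$ with the same outer type and the same embedded topology, but with distinct ambient Lipschitz types. This happens even for normally embedded germs \cite{BDMS}. Positive results for normally embedded surfaces in $\R^3$ are given in \cite{BM}.

In high codimension the difference disappears. Birbrair, Fernandes and Jelonek \cite{BFJ} proved that a closed semialgebraic set of dimension $k$ has a semialgebraic bi-Lipschitz embedding into $\R^{2k+1}$, and that such an embedding into $\R^n$ is unique if $n\ge 2k+2$. For germs their bounds are $2k$ and $2k+1$. Below these dimensions there are obstructions, and as far as we know no general criterion has been available, either for existence or for equivalence.

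We give a complete answer to both questions in the metastable range, that is, down to $n$ about $3k/2$. The model is the theorem of Haefliger \cite{Ha} and Weber \cite{We}, see also \cite{Sk}. It describes the embeddings of a manifold or a polyhedron $X$ in this range by equivariant maps from the deleted product $\widetilde X=X\times X\setminus\Delta$ to $S^{n-1}$. The space $\widetilde X$ carries no metric information, so we thicken it. For $X\subset\R^N$ and a small $\eps>0$ put
$$D(X)=\{(x,y)\in\R^N\times\R^N:\ \dist(x,X)+\dist(y,X)<\eps|x-y|\}.$$
This is a semialgebraic set with the free involution $(x,y)\mapsto(y,x)$. Its equivariant homotopy type is that of a finite complex, and depends only on the outer Lipschitz type of $X$. Let $\HH(X,n)$ be the set of equivariant homotopy classes of equivariant maps $D(X)\to S^{n-1}$. A bi-Lipschitz embedding $f:X\to\R^n$, extended to a Lipschitz mapping on $\R^N$, has a \emph{Gauss class} $\gamma(f)\in\HH(X,n)$, given by the direction of $f(x)-f(y)$. We show that in the metastable range $f\mapsto\gamma(f)$ is a complete invariant and takes every value.

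Sections 3 and 4 contain the two halves of the proof. We introduce a compact space $\Sigma$ of secants of $X$, on which embeddings appear as nowhere vanishing \emph{linear} mappings. In Section 3 we deform an arbitrary odd nowhere vanishing mapping on $\Sigma$ into a linear one. In Section 4 we show that $\Sigma$ and $D(X)$ have the same homotopy classes of equivariant maps to spheres.

Section 5 contains the main results.

\vspace{3mm}
\noindent{\bf Theorem \ref{existence}.} {\it Let $X$ be a closed semialgebraic set of dimension $k\ge1$ and let $2n\ge 3k+3$. The following conditions are equivalent:

1) $X$ has a semialgebraic bi-Lipschitz embedding into $\R^n$,

2) $X$ has a quasisymmetric embedding into $\R^n$, not necessarily semialgebraic,

3) there is an equivariant map $D(X)\to S^{n-1}$.

\noindent Moreover, every element of $\HH(X,n)$ is the Gauss class of an embedding as in 1).}

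\vspace{3mm}
\noindent{\bf Theorem \ref{classification}.} {\it Let $X$ be a closed semialgebraic set of dimension $k\ge1$ and let $2n\ge 3k+4$. For semialgebraic bi-Lipschitz embeddings $f,g:X\to\R^n$ the following conditions are equivalent:

1) there is a continuous semialgebraic family $F_t$, $t\in[0,1]$, of uniformly bi-Lipschitz homeomorphisms of $\R^n$ with $F_0=\id$ and $F_1\circ f=g$,

2) $g=F\circ f$ for some orientation preserving quasisymmetric homeomorphism $F$ of $\R^n$,

3) $\gamma(f)=\gamma(g)$.}

\vspace{3mm}
Bi-Lipschitz mappings are quasisymmetric. So, taking for $f$ an inclusion, we learn exactly when a semialgebraic outer equivalence extends to an ambient one. The answer is a problem of obstruction theory on a finite complex. For example, if $k\ge2$, the ambient classes of embeddings into $\R^{2k+1}$ correspond to the elements of one cohomology group (Corollary \ref{cohomology}). For compact Lipschitz neighborhood retracts all obstructions are topological (Corollary \ref{retract}). Neither bound on $n$ can be improved (Example \ref{sharp}).

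Section 6 treats germs, for which the range is slightly larger.

\vspace{3mm}
\noindent{\bf Theorem \ref{local}.} {\it Let $(X,0)$ be a germ of a closed semialgebraic set of dimension $k\ge1$. The conclusion of Theorem \ref{existence} holds for germs if $2n\ge 3k+2$, and the conclusion of Theorem \ref{classification} holds for germs if $2n\ge 3k+3$.}

\vspace{3mm}
Several ideas come from earlier work. Secant directions and the exchange of one coordinate at a time are the tools of \cite{BFJ}. The plan of Section 3 is the removal of singularities of Gromov and Eliashberg \cite{GE}, which gives a proof of Haefliger's smooth theorem \cite{Sz}; see \cite{Mel} for related lifting theorems. The space $\Sigma$ is a semialgebraic form of a construction of de Leeuw \cite{dL}. Thickenings similar to ours occur in moderately discontinuous homology \cite{FHPS}, and Lemma \ref{realization} is the partial realization argument of Lefschetz \cite{Lef}. The main new steps are Lemma \ref{key}, which constructs a missing coordinate at all scales by a single formula, and Lemma \ref{contractible}. We do not use the Haefliger--Weber theorem. Unlike \cite{BFJ}, we do not claim that the ambient homeomorphisms are tame.

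\section{Preliminaries}

Until Section 6, $X\subset\R^N$ is a closed semialgebraic set of dimension $k\ge1$, and $d(x)=\dist(x,X)$. We write $[u]=u/|u|$. For the standard facts on semialgebraic sets see \cite{BCR}, \cite{vdD}.

A mapping is called \emph{LS} if it is Lipschitz and semialgebraic. An LS function $G$ on a set $A\subset\R^N$ extends to an LS function on $\R^N$ with the same constant, by McShane's formula $x\mapsto\inf_{a\in A}(G(a)+\Lip(G)|x-a|)$. We therefore regard LS mappings on $X$ as defined on $\R^N$. Unless it is qualified, the word \emph{embedding} means a semialgebraic bi-Lipschitz embedding. Two embeddings $f,g$ are \emph{ambient equivalent} if $g=F\circ f$ for an orientation preserving bi-Lipschitz homeomorphism $F$ of $\R^n$. Homotopies between equivariant maps are always equivariant.

A \emph{pair} is a point $q=(x,y)\in\R^N\times\R^N$ with $x\ne y$. For an LS mapping $G:\R^N\to\R^M$ put
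$$\nabla G(q)=\frac{G(x)-G(y)}{|x-y|},\qquad \omega(q)=\frac{d(x)+d(y)}{|x-y|}.$$
We say that $q'=(x',y')$ is \emph{$\theta$-close} to $q$ if $|x-x'|+|y-y'|\le\theta|x-y|$. Then so is the whole segment from $q$ to $q'$, and for $\theta\le1/2$ we have
\begin{equation}\label{close}
|\nabla G(q')-\nabla G(q)|\le4\theta\Lip(G),\qquad \omega(q')\le2\omega(q)+2\theta .
\end{equation}

\begin{defi}
Put $D_\eps=\{q:\omega(q)<\eps\}$. The thick deleted product $D(X)$ is $D_\eps$ for a sufficiently small $\eps>0$.
\end{defi}

\begin{lem}\label{stable}
If $\eps$ is small and $0<\eps'<\eps$, then the inclusion $D_{\eps'}\subset D_\eps$ is an equivariant homotopy equivalence.
\end{lem}

\begin{proof}
The quotient of the space of pairs by the involution is semialgebraic, with coordinates $x+y$ and $(x-y)\otimes(x-y)$. By Hardt's theorem the function $\omega$ on this quotient is trivial over some interval $(0,\eps_0)$. For $\eps<\eps_0$ the trivialization retracts both $D_\eps/\pm$ and $D_{\eps'}/\pm$ by deformation onto $\{\omega\le\eps'/2\}/\pm$. The deformation lifts to the double cover.
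\end{proof}

Thus an equivariant map $D_\eps\to\R^n\setminus0$ defines an element of $\HH(X,n)$, and two such maps define the same element if and only if they are homotopic on some $D_{\eps'}$. If $X\to X'$ is a bi-Lipschitz homeomorphism, then Lipschitz extensions of it and of its inverse map the sets $D_\eps$ into the sets $D_{C\eps}$. Their compositions move a pair of $D_\eps$ to a $C\eps$-close pair. By \eqref{close} and Lemma \ref{stable}, $D(X)$ and $D(X')$ are equivariantly homotopy equivalent.

If $q=(x,y)\in D_\eps$ and $x',y'$ are nearest points of $X$ to $x,y$, then $(x',y')\in\widetilde X$ is $\eps$-close to $q$. So for an embedding $f$ the mapping $\nabla f$ has no zero on $D_\eps$ when $\eps$ is small. Two extensions of $f$ give linearly homotopic mappings there.

\begin{defi}
The Gauss class $\gamma(f)\in\HH(X,n)$ is the class of $\nabla f:D_\eps\to\R^n\setminus0$.
\end{defi}

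Recall that an injective mapping $f$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $|x-a|\le t|x-b|$ implies $|f(x)-f(a)|\le\eta(t)|f(x)-f(b)|$.

\begin{lem}\label{necessary}
a) If $X$ has a quasisymmetric embedding into $\R^n$, then $\HH(X,n)\ne\emptyset$.

b) Let $f,g$ be embeddings into $\R^n$, $n\ge2$, and let $g=F\circ f$ on $X$ for an orientation preserving quasisymmetric homeomorphism $F$ of $\R^n$. Then $\gamma(f)=\gamma(g)$.
\end{lem}

\begin{proof}
Let $(x,y)\in D_\eps$ and let $x',y'$ be as above.

a) By a partition of unity, extend the quasisymmetric embedding $f$ continuously to $\R^N$, so that $f(x)$ lies in the convex hull of $f(X\cap\overline B(x,2d(x)))$. A point $a\in X\cap\overline B(x,2d(x))$ satisfies $|a-x'|\le6\eps|x'-y'|$. Hence
$$|f(x)-f(x')|+|f(y)-f(y')|\le2\eta(6\eps)|f(x')-f(y')|.$$
For small $\eps$ the equivariant map $f(x)-f(y)$ has no zero on $D_\eps$.

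b) We have $|f(x)-f(x')|\le C\eps|f(x')-f(y')|$, and therefore $|F(f(x))-g(x')|\le\eta(C\eps)|g(x')-g(y')|$. The same holds for $y$. For small $\eps$, both $F(f(x))-F(f(y))$ and $g(x)-g(y)$ lie in the open ball with center $g(x')-g(y')$ and radius $|g(x')-g(y')|$. So these two maps are linearly homotopic in $\R^n\setminus0$.

It remains to see that, for any orientation preserving homeomorphism $F$, the maps $F(a)-F(b)$ and $a-b$ from $\widetilde{\R^n}$ to $\R^n\setminus0$ are equivariantly homotopic. The space $\widetilde{\R^n}$ retracts equivariantly by deformation onto the sphere $\{(u,-u):|u|=1\}$, and on this sphere both maps have degree one. Odd self-maps of a sphere with equal degrees are equivariantly homotopic, by the equivariant Hopf theorem \cite[II.4]{tD}.
\end{proof}

Let $V$ be the vector space of LS functions on $\R^N$. A pair $q$ gives a linear functional $\nabla q:G\mapsto\nabla G(q)$, which we view as a point of $\R^V$ with the product topology. Since $|\nabla G|\le\Lip(G)$, all these points lie in a compact subset.

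\begin{defi}
The space of secants $\Sigma\subset\R^V$ is the closure of $\{\nabla q:q\in\widetilde X\}$. For an LS mapping $G:\R^N\to\R^M$ we define $\widehat G:\Sigma\to\R^M$ by $\widehat G(\lambda)=\lambda(G)$, coordinatewise, and we put $\Sigma_G=\widehat G(\Sigma)$.
\end{defi}

The space $\Sigma$ is compact, and its points are linear functionals. The involution $\lambda\mapsto-\lambda$ is free, because $|\lambda(\id)|=1$. By \eqref{close}, $\Sigma=\bigcap_\eps\overline{\nabla(D_\eps)}$, so every neighborhood of $\Sigma$ contains $\nabla(D_\eps)$ for small $\eps$. The set $\Sigma_G$ is the closure of $\nabla G(\widetilde X)$. Hence it is a compact symmetric semialgebraic set of dimension at most $2k$, and \emph{$G|_X$ is an embedding if and only if $\widehat G$ has no zero.}

\begin{lem}\label{isotopy}
Let $f,g:X\to\R^n$ be embeddings such that $\widehat f$ and $\widehat g$ are joined by a polygonal path of nowhere vanishing mappings of the form $\widehat G$. Then condition 1) of Theorem \ref{classification} holds.
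\end{lem}

\begin{proof}
It is enough to treat one segment $f_t=(1-t)f+tg$. By compactness there is $c>0$ with $|f_t(x)-f_t(y)|\ge c|x-y|$ for all $x,y\in X$ and all $t$. If $|t'-t|$ is small, the mapping $(f_{t'}-f_t)\circ f_t^{-1}$ on $f_t(X)$ has Lipschitz constant at most $1/(2\sqrt n)$. Extend it to an LS mapping $u:\R^n\to\R^n$ with $\Lip(u)\le1/2$. The mappings $\id+\tau u$, $\tau\in[0,1]$, are semialgebraic $2$-bi-Lipschitz homeomorphisms, and $(\id+u)\circ f_t=f_{t'}$. Now compose finitely many such families.
\end{proof}

Finally we recall Lipschitz cells. The only one in $\R^0$ is the point. A Lipschitz cell in $\R^m$ is either the graph of an LS function on a Lipschitz cell $A'\subset\R^{m-1}$, or a band $\{(z,t):z\in A',\ \zeta_1(z)<t<\zeta_2(z)\}$, where $\zeta_1<\zeta_2$ are LS functions on $A'$. We allow $\zeta_1\equiv-\infty$ and $\zeta_2\equiv+\infty$, and we allow any orthonormal system of coordinates in $\R^m$.

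\begin{theo}[\cite{Ku}, \cite{KP}; see also \cite{Paw}]\label{cells}
Every semialgebraic subset of $\R^m$ is a finite union of Lipschitz cells. On a Lipschitz cell the inner and the outer metrics are equivalent.
\end{theo}

\begin{lem}\label{cellretract}
Let $A\subset\R^m$ be a Lipschitz cell. There are a Lipschitz retraction $\pi:\R^m\to\overline A$ and a homotopy $H_\tau:\overline A\to\overline A$ such that $H_0=\id$, $H_1$ is constant and $H_\tau(\overline A)\subset A$ for $\tau>0$.
\end{lem}

\begin{proof}
Let $\pi'$ and $H'_\tau$ be given by induction for the base $A'$. Extend $\zeta_1,\zeta_2$ to $\overline{A'}$, taking $\zeta_1=\zeta_2$ in the case of a graph. Let $p_z(t)$ be the point of $[\zeta_1(z),\zeta_2(z)]$ nearest to $t$. Let $\zeta$ be a continuous function on $\overline{A'}$ whose graph over $A'$ lies in $A$ (one of $(\zeta_1+\zeta_2)/2$, $\zeta_1+1$, $\zeta_2-1$, $0$ will do). With $z_\tau=H'_\tau(z)$, put
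$$\pi(z,t)=\big(\pi'(z),p_{\pi'(z)}(t)\big),\qquad H_\tau(z,t)=\big(z_\tau,(1-\tau)p_{z_\tau}(t)+\tau\zeta(z_\tau)\big).\qedhere$$
\end{proof}

\section{Linearization of odd mappings on the space of secants}

Let $\mathcal C$ be the space of odd continuous functions on $\Sigma$ with the supremum norm, and let $\mathcal L=\{\widehat G:G\in V\}\subset\mathcal C$. Let $E_i$ be the set of nowhere vanishing mappings in $\mathcal L^i\times\mathcal C^{n-i}$. It is an open subset of this normed space. Thus $E_0$ consists of all odd mappings $\Sigma\to\R^n\setminus0$, while $E_n$ consists of the mappings $\widehat f$, where $f$ is an embedding. We pass from $E_0$ to $E_n$ one coordinate at a time, with the help of two lemmas.

In both lemmas $Y\subset\R^M$ is a closed semialgebraic set of dimension $k$, and $S(Y)$ is the closure of $\{[x-y]:(x,y)\in\widetilde Y\}$. For an odd polynomial mapping $(Q,p):\R^M\to\R^{n-1}\times\R$ we consider the following property.

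\smallskip
$(*)$ {\it The mapping $(Q,p)$ has no zero on $S(Y)$, and there is a constant $C$ such that
$$|v-w|\le C\big(|Q(v)|+|Q(w)|\big)$$
whenever $v=[y-b]$ and $w=[x-y]$ for some $b,y,x\in Y$, and $p(v),p(w)\ge0$.}

\begin{lem}\label{generic}
Let $T$ be a point or the interval $[0,1]$, and assume that $3k+\dim T<2(n-1)$. Let $(Q_t,p_t)$, $t\in T$, be a piecewise linear family of odd polynomial mappings without zeros on $S(Y)$. Then there are arbitrarily small linear mappings $A:\R^M\to\R^{n-1}$ such that $(Q_t+A,p_t)$ satisfies $(*)$ for every $t\in T$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the closure of the set of triples $(v,w,u)$, where $v=[y-b]\ne w=[x-y]$ for some $b,y,x\in Y$, and $u=[w-v]$. It is a compact semialgebraic set of dimension at most $3k$. If $(v,w,u)\in\mathcal T$ and $v\ne-w$, then $v$ and $u$ are linearly independent. Indeed, for $v\ne w$ we have $u=[w-v]$, and for $v=w$ we have $u\perp v$, because $u\perp v+w$ on $\mathcal T$. Put
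$$Q_t'(v,w,u)=\int_0^1DQ_t(v+\tau(w-v))u\,d\tau .$$
This is a polynomial mapping, equal to $(Q_t(w)-Q_t(v))/|w-v|$ when $u=[w-v]$. For fixed $t$ and $(v,w,u)\in\mathcal T$ with $v\ne-w$, the equations
\begin{equation}\label{bad}
Q_t(v)+Av=0,\qquad Q_t'(v,w,u)+Au=0
\end{equation}
define an affine subspace of codimension $2(n-1)$ in the space of all $A$. The union of these subspaces is semialgebraic, and it has positive codimension because $3k+\dim T<2(n-1)$. Take $A$ outside the union, so small that no $(Q_t+A,p_t)$ has a zero on $S(Y)$.

Suppose that $(Q,p)=(Q_t+A,p_t)$ does not satisfy $(*)$. Then there are $v_j\ne w_j$ as in $(*)$ with $|Q(v_j)|+|Q(w_j)|\le|v_j-w_j|/j$. A limit point $(v,w,u)\in\mathcal T$ of $(v_j,w_j,[w_j-v_j])$ satisfies \eqref{bad} and $Q(w)=0$. Since $v,w\in S(Y)$, the nonnegative numbers $p(v),p(w)$ are positive. As $p$ is odd, $v\ne-w$. This contradicts the choice of $A$.
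\end{proof}

\begin{lem}\label{key}
Let $(Q,p)$ satisfy $(*)$. Then there are an LS function $h:\R^M\to\R$ and $\eta>0$ such that
$$h(x)-h(y)\ge\eta|x-y|$$
for all $(x,y)\in\widetilde Y$ whose direction $w=[x-y]$ satisfies $|Q(w)|\le\eta$ and $p(w)>0$.
\end{lem}

\begin{proof}
Let $\Phi=(\Psi,\varphi)$ be the mapping $\Phi(u)=|u|\,(Q,p)([u])$, $\Phi(0)=0$. It is LS, homogeneous of degree one, and smooth outside $0$. We first show that it is additive up to a quadratic error. If $v=[a]$, $w=[a']$ and $|v-w|\le1$, then
\begin{equation}\label{additive}
|\Phi(a+a')-\Phi(a)-\Phi(a')|\le C_1|v-w|^2|a'| .
\end{equation}
Indeed, with $v_\tau=[a+\tau a']$ we have $\Phi(a+a')-\Phi(a)=|a'|\int_0^1D\Phi(v_\tau)w\,d\tau$. By Euler's identity and Taylor's formula,
$$D\Phi(v_\tau)w=\Phi(v_\tau)+D\Phi(v_\tau)(w-v_\tau)=\Phi(w)+O(|w-v_\tau|^2),$$
and $|w-v_\tau|\le|w-v|$. This proves \eqref{additive}.

Choose $\mu>0$ with $|\Phi|\ge2\mu$ on $S(Y)$, and let $L$ be the maximum of $|p|$ on the unit sphere. For a large constant $K\ge1$ put $\Theta=\varphi-K|\Psi|$ and $\eta=\mu/(4K)$. Assume first that $Y$ is compact, and define
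$$h(x)=\max_{b\in Y}\Theta(x-b).$$
This function is semialgebraic, and $\Lip(h)\le\Lip(\Theta)$.

Let $x,y,w$ be as in the statement and let $s=|x-y|$. Then $p(w)\ge\mu$, so $\Theta(x-y)\ge\frac34\mu s$. Choose $b\in Y$ with $h(y)=\Theta(y-b)$. If $b=y$, then $h(x)-h(y)\ge\Theta(x-y)$ and we are done. Otherwise put $v=[y-b]$. Since $\Theta(y-b)\ge\Theta(y-y)=0$, we have $p(v)\ge K|Q(v)|$. So $p(v)\ge0$ and $|Q(v)|\le L/K$. By $(*)$ we get $|v-w|\le C_2/K$, where $C_2=C(L+\mu)$. Apply \eqref{additive} to $a=y-b$ and $a'=x-y$, and use the triangle inequality for $|\Psi|$. For large $K$ this gives
$$h(x)\ge\Theta(x-b)\ge\Theta(y-b)+\Theta(x-y)-(1+K)\frac{C_1C_2^2}{K^2}\,s\ge h(y)+\frac\mu2s .$$

If $Y$ is unbounded, let $h_R$ be the function constructed from $Y\cap\overline B(0,R)$ with the same $K$. For fixed $x$, the function $R\mapsto h_R(x)-h_R(0)$ is bounded and semialgebraic, so it has a limit $h(x)$ as $R\to\infty$. The function $h$ is LS and satisfies the required inequality.
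\end{proof}

\begin{theo}\label{linear}
a) If $2n\ge3k+3$, then every path component of $E_0$ meets $E_n$.

b) If $2n\ge3k+4$, then two elements of $E_n$ which lie in the same path component of $E_0$ are joined by a polygonal path in $E_n$.
\end{theo}

\begin{proof}
By induction it is enough to prove both statements with $E_{i-1},E_i$ in place of $E_0,E_n$. Write $\Phi\in E_{i-1}$ as $(\Psi,\varphi)$, where $\varphi$ is the $i$-th coordinate and $\Psi$ collects the others. Put
$$\mathcal K(\Phi)=\{\ell\in\mathcal L:\ \ell\varphi>0\text{ on the set }\Psi^{-1}(0)\}.$$
This set is convex. For a fixed $\ell$ the condition $\ell\in\mathcal K(\Phi)$ is open in $\Phi$, since $\Sigma$ is compact. If $\ell\in\mathcal K(\Phi)$, then $(\Psi,\ell)\in E_i$, and the segment from $\Phi$ to $(\Psi,\ell)$ lies in $E_{i-1}$. If $\Phi\in E_i$, then $\varphi\in\mathcal K(\Phi)$.

Let $\Phi_t$, $t\in T$, be a single element of $E_{i-1}$ in case a), and a polygonal path in $E_{i-1}$ with ends in $E_i$ in case b). We claim that after an arbitrarily small perturbation, which keeps the ends in $E_i$, we have $\mathcal K(\Phi_t)\ne\emptyset$ for all $t$.

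Consider the finitely many coordinates of the vertices of the path. By the Stone--Weierstrass theorem they are approximated by odd continuous functions of $\lambda(G)$ for one LS mapping $G=(\id,G'):\R^N\to\R^M$. Enlarging $G$, we may assume that those which belong to $\mathcal L$ are linear functions of $\lambda(G)$. Let $Y=G(X)$. The first block of a vector $u\in\Sigma_G$ is a unit vector, so $u\mapsto[u]$ is a homeomorphism from $\Sigma_G$ onto $S(Y)$. After a second approximation we may therefore assume that
$$\Phi_t(\lambda)=|\lambda(G)|\,(Q_t,p_t)\big([\lambda(G)]\big),$$
with $(Q_t,p_t)$ as in Lemma \ref{generic}. The coordinates of the vertices which belong to $\mathcal L$ have not been changed. Replacing $Q_t$ by $Q_t+A$ adds $A\widehat G\in\mathcal L^{n-1}$ to $\Psi_t$. So we may also assume that $(*)$ holds for every $t$.

Fix $t$ and take $h,\eta$ from Lemma \ref{key}. Suppose that $\Psi_t(\lambda)=0$ and $\varphi_t(\lambda)>0$. If $(x,y)\in\widetilde X$ and $\nabla(x,y)$ is close to $\lambda$, then Lemma \ref{key} applies to $(G(x),G(y))$. Hence $\lambda(h\circ G)\ge\eta$. By oddness, $\widehat{h\circ G}\in\mathcal K(\Phi_t)$. This proves the claim, and with it a).

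In case b) there are $0=t_0<\dots<t_m=1$ and $\ell_1,\dots,\ell_m$ such that $\ell_j\in\mathcal K(\Phi_t)$ for $t\in[t_{j-1},t_j]$. The paths $(\Psi_t,\ell_j)$, $t\in[t_{j-1},t_j]$, lie in $E_i$. By the convexity of $\mathcal K(\Phi_{t_j})$, they are joined to one another, and to $\Phi_0$ and $\Phi_1$, by segments in $E_i$. Two more short segments in $E_i$ lead back to the unperturbed ends.
\end{proof}

\section{The space of secants and the thick deleted product}

The mapping $q\mapsto\nabla q$ loses information. For instance, on the real line the pairs $(x,x+x^2)$ and $(x,x+x^3)$ have the same limit in $\Sigma$ as $x\to0^+$. We show that what is lost is homotopically trivial. No restriction on dimensions is needed here. The first lemma says that along parallel lines an LS mapping bends only at finitely many Lipschitz graphs.

\begin{lem}\label{slopes}
Let $P:\R^{N-1}\times\R\to\R^M$ be an LS mapping and let $\delta>0$. There are LS functions $\xi_1,\dots,\xi_m$ on $\R^{N-1}$ with the following property. If $z\in\R^{N-1}$ and no $\xi_j(z)$ lies in the interior of an interval $J$, then any two difference quotients of $P(z,\cdot)$ on $J$ differ by at most $\delta$.
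\end{lem}

\begin{proof}
We may assume that $M=1$. Take a cylindrical decomposition of $\R^{N-1}\times\R$ such that on each open cell $P$ is of class $C^1$ and the integer part of $2\partial_tP/\delta$ is constant. Call this integer the index of the cell.

Let $B\subset\R^{N-1}$ be an open cell of the base, and let $I(z)<I'(z)$, $z\in B$, be two bands over $B$ whose indices differ by at least $2$. Replacing $P$ by $-P$ if necessary, we find $\sigma_1<\sigma_2$ with $\partial_tP<\sigma_1$ on $I$ and $\partial_tP>\sigma_2$ on $I'$. For $i=1,2$ put
$$m_i(z)=\min\{P(z,t)-\sigma_it:\ \sup I(z)\le t\le\inf I'(z)\}.$$
The function being minimized decreases on $I(z)$ and increases on $I'(z)$. So $m_i(z)$ is also its minimum over $[a,b]$, for any $a\in I(z)$ and $b\in I'(z)$. The same $a,b$ serve for all points near $z$. Hence $m_i$ is locally Lipschitz on $B$, with constant $\Lip(P)$. Let $\xi=(m_1-m_2)/(\sigma_2-\sigma_1)$. If $m_i(z)$ is attained at $t_i$, then the inequalities $m_2(z)\le P(z,t_1)-\sigma_2t_1$ and $m_1(z)\le P(z,t_2)-\sigma_1t_2$ give $t_1\le\xi(z)\le t_2$. Thus
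$$\sup I(z)\le\xi(z)\le\inf I'(z).$$
Decompose $B$ into Lipschitz cells. By Theorem \ref{cells}, $\xi$ is Lipschitz on each of them. Extend each of these restrictions to an LS function on $\R^{N-1}$, and let $\xi_1,\dots,\xi_m$ be all functions obtained from all $B,I,I'$.

Let $z$ lie in an open cell of the base, and let $J$ be as in the statement. The indices of the bands which meet the interior of $J$ differ by at most $1$. So $\partial_tP(z,\cdot)$ varies by at most $\delta$ on $J$, and the assertion follows. For any other $z$, a compact subinterval of the interior of $J$ contains no $\xi_j(z')$ for $z'$ near $z$, and we pass to the limit.
\end{proof}

\begin{lem}\label{contractible}
Let $\lambda\in\Sigma$, let $G$ be an LS mapping and let $\delta>0$. Put
$$W(\delta)=\{q:\ |\nabla G(q)-\lambda(G)|<\delta,\ \omega(q)<\delta\}.$$
There are a neighborhood $U$ of $\lambda$ in $\R^V$ and $\eps>0$ such that every compact subset of $\{q\in D_\eps:\nabla q\in U\}$ is contractible in $W(\delta)$.
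\end{lem}

\begin{proof}
We may assume that $\Lip(G)\le1$ and that $\delta$ is small. It is enough to contract in $W(O(\delta))$, where all constants implied by $O(\cdot)$ are absolute. The sets $\{q\in D_\eps:\nabla q\in U\}$ are nonempty and form a filter base. We say that something holds \emph{near $\lambda$} if it holds on one of them. In particular, pairs near $\lambda$ lie in $W(\delta)$.

\smallskip
\emph{Step 1: vertical pairs.} Let $e=\lambda(\id)$, and choose orthonormal coordinates $(z,t)\in\R^{N-1}\times\R$ in which $e=(0,1)$. For $a<b$ write $[z;a,b]$ for the \emph{vertical} pair $((z,b),(z,a))$, and put $s=b-a$. For any pair $q=(x,y)$, the vertical pair $(y+|x-y|e,y)$ is $|\nabla\id(q)-e|$-close to $q$. By \eqref{close}, given a set of the filter base, the straight line homotopy moves the pairs near $\lambda$ to vertical pairs inside this set. So every set of the base contains vertical pairs, and it is enough to contract compact sets of vertical pairs near $\lambda$.

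\smallskip
\emph{Step 2: a long pair over each $z$.} Apply Lemma \ref{slopes} to $P=(G,d)$ and $\delta$. For an LS function $\xi$ on $\R^{N-1}$ let $\chi_\xi(z,t)=\min(t-\xi(z),0)$. Then $\nabla\chi_\xi[z;a,b]$ is the point of $[0,1]$ nearest to $(\xi(z)-a)/s$. Put $c_j=\lambda(\chi_{\xi_j})\in[0,1]$. Fix $\theta>0$, much smaller than $\delta$ times every nonzero difference between the numbers $0,1,c_1,\dots,c_m$. Vertical pairs $q=[z;a,b]$ near $\lambda$ satisfy
$$\xi_j(z)\le a+\theta s\ \text{ if }c_j=0,\qquad \xi_j(z)\ge b-\theta s\ \text{ if }c_j=1,$$
$$|\xi_j(z)-a-c_js|\le\theta s\ \text{ if }0<c_j<1 .$$
Let $\alpha_0=\max\{\xi_j:c_j=0\}$ and $\beta_0=\min\{\xi_j:c_j=1\}$, with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. We define functions $\alpha,\beta$ of $z$, the long pair $q^*(z)=[z;\alpha(z),\beta(z)]$, and a pair $\tilde q=[z;\tilde a,\tilde b]$ of length $\tilde s$. There are three cases.

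(i) Two distinct numbers $c_i,c_j$ lie in $(0,1)$. Define $\alpha,\beta$ by the equations $\xi_i=(1-c_i)\alpha+c_i\beta$ and $\xi_j=(1-c_j)\alpha+c_j\beta$. Put $\tilde q=q^*(z)$.

(ii) Exactly one number $c\in(0,1)$ occurs among the $c_j$. Let $\xi$ be one of the $\xi_j$ with $c_j=c$. Put
$$l=\min\Big\{\frac{\xi-\alpha_0}{c},\frac{\beta_0-\xi}{1-c}\Big\},\qquad\alpha=\xi-cl,\qquad\beta=\xi+(1-c)l,$$
and let $\tilde s=(1-\delta)s$, $\tilde a=\xi(z)-c\tilde s$, $\tilde b=\xi(z)+(1-c)\tilde s$.

(iii) All $c_j$ are $0$ or $1$. Put $\alpha=\alpha_0$, $\beta=\beta_0$, $\tilde a=a+\theta s$, $\tilde b=b-\theta s$.

In each case, by the choice of $\theta$, the pair $\tilde q$ is $2\delta$-close to $q$ and $\alpha(z)\le\tilde a<\tilde b\le\beta(z)$. Moreover $\tilde q$ depends continuously on $q$. So the straight line homotopy from $q$ to $\tilde q$ lies in $W(O(\delta))$. Until Step 5 assume that $\alpha$ and $\beta$ are finite. Then they are LS functions.

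\smallskip
\emph{Step 3: stretching.} We claim that the segment from $\tilde q$ to $q^*(z)$ lies in $W(O(\delta))$. We may assume that $\tilde q\ne q^*(z)$, so we are in case (ii) or (iii). The segment consists of the images $[z;a_\kappa,b_\kappa]$ of $\tilde q$ under homotheties of ratios $\kappa\ge1$ with a common center $o\in[\tilde a,\tilde b]$. In case (ii) the center is $\xi(z)$. In both cases every $\xi_j(z)$ which lies in $(\alpha(z),\beta(z))$ is within $\delta\tilde s$ of $o$. By Lemma \ref{slopes} and since $\Lip(P)\le2$, there is a vector $\sigma$ such that
$$P(z,t)-P(z,o)=(t-o)\sigma+O\big(\delta(t-o)+\delta\tilde s\big),\qquad o\le t\le\beta(z).$$
Comparing $t=b_\kappa$ with $t=\tilde b$ we get
$$P(z,b_\kappa)=\kappa P(z,\tilde b)-(\kappa-1)P(z,o)+O(\delta\kappa\tilde s).$$
The same formula holds for $a_\kappa$ and $\tilde a$. Subtracting the two formulas for $G$ gives $\nabla G[z;a_\kappa,b_\kappa]=\nabla G(\tilde q)+O(\delta)$. Adding the two formulas for $d$, and using $d(z,o)\ge0$, gives $\omega[z;a_\kappa,b_\kappa]\le\omega(\tilde q)+O(\delta)$. This proves the claim.

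\smallskip
\emph{Step 4: moving the base point.} By Step 3 there is an absolute constant $C$ such that, for vertical pairs near $\lambda$, the point $z$ lies in the semialgebraic set
$$B=\{z:\ \alpha(z)<\beta(z),\ q^*(z)\in W(C\delta)\}.$$
Decompose $B$ into finitely many Lipschitz cells. One of them, say $A$, has the property that every set of the filter base contains a vertical pair with $z\in A$. Take $\pi$ and $H_\tau$ from Lemma \ref{cellretract}.

For $K>0$ let $\chi=\chi_{\alpha+K\dist(\cdot,A)}$. Vertical pairs near $\lambda$ satisfy $\alpha(z)\le a+s/4$ and $\beta(z)\ge b-s/4$. On those with $z\in A$ we have $\nabla\chi\le1/4$, and hence $\lambda(\chi)\le1/4$. Consequently $\nabla\chi<1/2$ on \emph{all} vertical pairs near $\lambda$, which means that
$$\alpha(z)+K\dist(z,A)<a+s/2<\beta(z).$$
Therefore $|\pi(z)-z|\le(1+\Lip\pi)(\beta(z)-\alpha(z))/K$. Fix $K$ so large that this forces $q^*(z')$ to be $\delta$-close to $q^*(z)$ for all $z'$ on the segment $[z,\pi(z)]$. Now move $q^*(z)$ to $q^*(\pi(z))$ along this segment, and then apply the homotopy $q^*(H_\tau(\pi(z)))$. The first motion lies in $W(O(\delta))$ by \eqref{close}. The second does because $A\subset B$, and it ends at a constant pair.

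\smallskip
\emph{Step 5: infinite $\alpha$ or $\beta$.} This can happen only in cases (ii) and (iii). Given a compact set of vertical pairs near $\lambda$, replace whichever of $\alpha_0,\beta_0$ is infinite by $-R$ or $R$, respectively, with $R$ large. Steps 2 and 3 apply without change. As $R\to\infty$, the pairs $q^*(z)/R$ converge to one fixed pair, uniformly for bounded $z$. So for large $R$ all the pairs $q^*(z)$ that occur are $\delta$-close to one of them. The straight line contraction to that pair lies in $W(O(\delta))$.
\end{proof}

Call a set of pairs \emph{$G$-small} if its image under $\nabla G$ has diameter at most $1$.

\begin{lem}\label{realization}
For every LS mapping $G$, every $\eps>0$ and every $m$ there are an LS mapping $G'$ and $\eps'>0$ with the following property. Let $Z$ be a locally finite complex of convex cells, of dimension at most $m$, with a free cellular involution. Let $Z_0$ be an invariant subcomplex containing all vertices. Let $r:Z_0\to D_{\eps'}$ be an equivariant map such that $r(\sigma\cap Z_0)$ is $G'$-small for every closed cell $\sigma$ of $Z$. Then $r$ extends to an equivariant map $Z\to D_\eps$ such that every $r(\sigma)$ is $G$-small.
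\end{lem}

\begin{proof}
First we find $G',\eps'$ such that every map of a sphere into $D_{\eps'}$ with $G'$-small image extends to a map of the ball into $D_\eps$ with $G$-small image. For each $\lambda\in\Sigma$ apply Lemma \ref{contractible} with $\delta=\min(\eps,1/2)$. We may take the resulting neighborhood in the form $\{\nu:|\nu(G_\lambda)-\lambda(G_\lambda)|<2\}$, where $G_\lambda$ is an LS mapping. Finitely many of the sets $\{\nu:|\nu(G_\lambda)-\lambda(G_\lambda)|<1\}$ cover $\Sigma$, so they cover $\nabla(D_{\eps'})$ for small $\eps'$. Let $G'$ have the corresponding $G_\lambda$ as its blocks, and let $\eps'$ be smaller than the corresponding numbers given by Lemma \ref{contractible}. Then $\nabla$ maps a $G'$-small subset of $D_{\eps'}$ into one of the chosen neighborhoods, as required.

Put $(G_m,\eps_m)=(G,\eps)$. Let $(G_{j-1},\eps_{j-1})$ be obtained in this way from $(3G_j,\eps_j)$. We may assume that $3G_j$ is a block of $G_{j-1}$ and that $\eps_{j-1}\le\eps_j$. We show that $(G_0,\eps_0)$ satisfies the lemma. Let $Z_j$ be the union of $Z_0$ and the $j$-skeleton. Suppose that $r:Z_{j-1}\to D_{\eps_{j-1}}$ is defined, with all sets $r(\sigma\cap Z_{j-1})$ being $G_{j-1}$-small. Extend $r$ over one cell from each orbit of new $j$-cells, with $3G_j$-small image in $D_{\eps_j}$, and over the other cell by equivariance. The image of $r(\sigma\cap Z_j)$ under $\nabla G_j$ then has diameter at most $\frac13+\frac13+\frac13$. This completes the induction.
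\end{proof}

\begin{lem}\label{domination}
Let $G_0$ be an LS mapping and let $\eps>0$. There are an LS mapping $G$, an odd retraction $\rho$ of a neighborhood of $\Sigma_G$ onto $\Sigma_G$, and an equivariant map $r:\Sigma_G\to D_\eps$ such that

a) for small $\eps'$ the map $r\circ\rho\circ\nabla G:D_{\eps'}\to D_\eps$ is homotopic to the inclusion,

b) $|\nabla G_0(r(\lambda(G)))-\lambda(G_0)|\le1$ for all $\lambda\in\Sigma$.
\end{lem}

\begin{proof}
We use Lemma \ref{realization} twice, with $m=2N+1$. Let $(G_1,\eps_1)$ be obtained from $(G_0,\eps)$, and let $(G,\eps_2)$ be obtained from $(4G_1,\eps_1)$. We may assume that $G_0$ is a block of $G_1$, that $\id$ and $4G_1$ are blocks of $G$, and that $\eps_2\le\eps_1\le\eps$. Then $G_1=p\circ G$ for a linear mapping $p$ of norm $1/4$, and $0\notin\Sigma_G$.

Triangulate $\Sigma_G/\pm$ and lift the triangulation to $\Sigma_G$, with simplices of diameter at most $1/3$. For each vertex $v$ choose $r(v)\in D_{\eps_2}$ with $|\nabla G(r(v))-v|\le1/3$, equivariantly. The vertices of a simplex go to a $G$-small set. So $r$ extends to an equivariant map $\Sigma_G\to D_{\eps_1}$ which sends simplices to $4G_1$-small sets. Comparing a point $u\in\Sigma_G$ with a vertex of its simplex, we get
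$$|\nabla G_1(r(u))-p(u)|\le\tfrac14+\tfrac14\big(\tfrac13+\tfrac13\big)=\tfrac5{12}.$$
This gives b).

The polyhedron $\Sigma_G/\pm$ is a neighborhood retract in $(\R^M\setminus0)/\pm$, where $\R^M$ is the target of $G$. On a small neighborhood the retraction lifts to an odd retraction $\rho$ which moves points by at most $1/3$. For small $\eps'\le\eps_1$ the map $r'=r\circ\rho\circ\nabla G$ is defined on $D_{\eps'}$, and $|\nabla G_1\circ r'-\nabla G_1|\le\frac5{12}+\frac1{12}=\frac12$. Triangulate the open set $D_{\eps'}$ equivariantly, so finely that $\nabla G_1$ and $\nabla G_1\circ r'$ vary by at most $1/4$ on each simplex. Lemma \ref{realization} applies to $Z=D_{\eps'}\times[0,1]$ and $Z_0=D_{\eps'}\times\{0,1\}$, with the inclusion on one end and $r'$ on the other. This gives a).
\end{proof}

Let $\Phi\in E_0$. By Tietze's theorem and antisymmetrization, $\Phi$ extends to an odd continuous mapping on a neighborhood of $\Sigma$ in the closure of the set of all $\nabla q$. For small $\eps$ the mapping $q\mapsto\Phi(\nabla q)$ is defined and has no zero on $D_\eps$. Linear homotopies show that its class in $\HH(X,n)$ does not depend on the extension and is locally constant in $\Phi$. For $\Phi=\widehat f$ this class is $\gamma(f)$.

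\begin{theo}\label{comparison}
The resulting map $\pi_0(E_0)\to\HH(X,n)$ is a bijection. Moreover, $D(X)/\pm$ is homotopy dominated by a finite complex of dimension at most $2k$.
\end{theo}

\begin{proof}
The last statement follows from Lemma \ref{domination} a) and Lemma \ref{stable}.

Let $\psi:D_\eps\to S^{n-1}$ be equivariant. Apply Lemma \ref{domination} with $G_0=\id$, and put $\Phi(\lambda)=\psi(r(\lambda(G)))$. The class of $\Phi$ is represented by $\psi\circ r\circ\rho\circ\nabla G$, which is homotopic to $\psi$. So the map is onto.

Let $\Phi_0,\Phi_1\in E_0$ have the same class. After a small perturbation, $\Phi_j(\lambda)=P_j(\lambda(G_0))$ for an LS mapping $G_0$ and odd polynomial mappings $P_j$. Rescaling $G_0$, we may assume that $|P_j(u')-P_j(u)|<|P_j(u)|$ whenever $u\in\Sigma_{G_0}$ and $|u'-u|\le1$. Choose $\eps$ so that $P_0\circ\nabla G_0$ and $P_1\circ\nabla G_0$ are homotopic as maps $D_\eps\to\R^n\setminus0$, and apply Lemma \ref{domination}. The two mappings $\lambda\mapsto P_j(\nabla G_0(r(\lambda(G))))$ lie in the same path component of $E_0$. By b), the $j$-th one is joined to $\Phi_j$ by a segment in $E_0$.
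\end{proof}

\section{Classification of global bi-Lipschitz embeddings}

We can now prove the main results.

\begin{theo}\label{existence}
Let $X$ be a closed semialgebraic set of dimension $k\ge1$ and let $2n\ge 3k+3$. The following conditions are equivalent:

1) $X$ has a semialgebraic bi-Lipschitz embedding into $\R^n$,

2) $X$ has a quasisymmetric embedding into $\R^n$, not necessarily semialgebraic,

3) there is an equivariant map $D(X)\to S^{n-1}$.

\noindent Moreover, every element of $\HH(X,n)$ is the Gauss class of an embedding as in 1).
\end{theo}

\begin{proof}
The implication 1) $\Rightarrow$ 2) is clear, and 2) $\Rightarrow$ 3) is Lemma \ref{necessary} a). By Theorem \ref{comparison}, an element of $\HH(X,n)$ comes from a path component of $E_0$. By Theorem \ref{linear} a), this component contains $\widehat f$ for an embedding $f$, and then the element is $\gamma(f)$.
\end{proof}

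\begin{theo}\label{classification}
Let $X$ be a closed semialgebraic set of dimension $k\ge1$ and let $2n\ge 3k+4$. For semialgebraic bi-Lipschitz embeddings $f,g:X\to\R^n$ the following conditions are equivalent:

1) there is a continuous semialgebraic family $F_t$, $t\in[0,1]$, of uniformly bi-Lipschitz homeomorphisms of $\R^n$ with $F_0=\id$ and $F_1\circ f=g$,

2) $g=F\circ f$ for some orientation preserving quasisymmetric homeomorphism $F$ of $\R^n$,

3) $\gamma(f)=\gamma(g)$.

\noindent Hence $\gamma$ is a bijection from the set of ambient equivalence classes of embeddings onto $\HH(X,n)$.
\end{theo}

\begin{proof}
The implication 1) $\Rightarrow$ 2) is clear, and 2) $\Rightarrow$ 3) is Lemma \ref{necessary} b). Assume 3). By Theorem \ref{comparison}, $\widehat f$ and $\widehat g$ lie in the same path component of $E_0$. By Theorem \ref{linear} b) they are joined by a polygonal path in $E_n$, and Lemma \ref{isotopy} gives 1). Ambient equivalence is implied by 1) and implies 2), so the last statement follows with Theorem \ref{existence}.
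\end{proof}

Let $L$ be the line bundle of the double cover $D(X)\to D(X)/\pm$, and let $\Z^-$ be the corresponding system of twisted integers.

\begin{co}\label{cohomology}
a) If $k\ge3$, then $X$ has a bi-Lipschitz embedding into $\R^{2k}$ if and only if the Euler class of $L^{\oplus2k}$ vanishes in $H^{2k}(D(X)/\pm;\Z)$.

b) If $k\ge2$, then the ambient equivalence classes of embeddings of $X$ into $\R^{2k+1}$ are in bijection with $H^{2k}(D(X)/\pm;\Z^-)$.

c) If $2n\ge3k+4$ and $H^{n-1}(D(X);\Q)=0$, then $X$ has only finitely many embeddings into $\R^n$ up to ambient equivalence.
\end{co}

\begin{proof}
Equivariant maps $D(X)\to S^{n-1}$ are sections of the sphere bundle of $L^{\oplus n}$. The obstructions to the existence of a section lie in the groups $H^{j+1}(D(X)/\pm;\pi_j(S^{n-1}))$, and the obstructions to a homotopy lie in $H^{j}(D(X)/\pm;\pi_j(S^{n-1}))$, with local coefficients. By Theorem \ref{comparison} all cohomology vanishes in degrees above $2k$. In a) and b) only the primary obstruction remains, and in b) every value of the primary difference is realized. In c) the groups $\pi_j(S^{n-1})$, $n\le j\le2k$, are finite by Serre's theorem, since $2k<2n-3$. The group in degree $n-1$ is finitely generated and has rank zero.
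\end{proof}

For $n\ge2k+2$ all these groups vanish, and we recover the uniqueness theorem of \cite{BFJ}, without tameness. The next corollary describes a class of sets for which the question of Fernandes and Jelonek has a positive answer. It includes all compact semialgebraic Lipschitz neighborhood retracts, such as polyhedra and smooth submanifolds.

\begin{co}\label{retract}
Let $X$ be compact. Assume that there is a continuous retraction $\pi$ of a neighborhood onto $X$ with $|\pi(x)-x|\le Cd(x)$. Then $\widetilde X\subset D(X)$ is an equivariant homotopy equivalence. Consequently:

a) if $2n\ge3k+3$ and $X$ embeds topologically into $\R^n$, then it has a semialgebraic bi-Lipschitz embedding into $\R^n$,

b) if $2n\ge3k+4$, then two semialgebraic bi-Lipschitz embeddings of $X$ into $\R^n$ which differ by an orientation preserving homeomorphism of $\R^n$ are ambient equivalent.
\end{co}

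\begin{proof}
For small $\eps$ the map $\pi\times\pi$ retracts $D_\eps$ onto $\widetilde X$, and moves each pair to a $C\eps$-close pair. By \eqref{close} it is homotopic to the inclusion in $D_{(2+2C)\eps}$. Lemma \ref{stable} gives the first statement. A topological embedding $f$ defines the equivariant map $[f(x)-f(y)]$ on $\widetilde X$. By the last paragraph of the proof of Lemma \ref{necessary}, its class does not change when $f$ is composed with an orientation preserving homeomorphism. Now apply Theorems \ref{existence} and \ref{classification}.
\end{proof}

Both theorems are sharp, because of classical topological examples.

\begin{ex}\label{sharp}
{\rm a) If $n\ge\max(4,k)$ and $2n<3k+3$, there is a compact polyhedron $X$ of dimension $k$ which has an equivariant map $\widetilde X\to S^{n-1}$ but does not embed into $\R^n$, see \cite{SSS}, \cite{FKT}. By Corollary \ref{retract}, $\HH(X,n)\ne\emptyset$. So Theorem \ref{existence} fails in these dimensions.

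b) Let $n\ge k+2$ and $2n<3k+4$. Write $n=a+b+c$ with $b,c\ge a=n-k-1$. In $\R^a\times\R^b\times\R^c$ let $X$ be the union of the Borromean rings
$$\{x=0,\ |y|^2+\tfrac14|z|^2=1\},\quad\{y=0,\ |z|^2+\tfrac14|x|^2=1\},\quad\{z=0,\ |x|^2+\tfrac14|y|^2=1\}.$$
It has dimension $k$. Let $f$ be the inclusion and let $g$ translate the three components far apart. The two Gauss maps agree on pairs from the same component. On the product of two different components both are null-homotopic, since for $f$ one of the two components bounds a flat disc which misses the other. So $\gamma(f)=\gamma(g)$. But the complements of $f(X)$ and $g(X)$ are distinguished by a Massey product \cite{Mas}. So Theorem \ref{classification} fails in these dimensions.}
\end{ex}

\section{Local case}

Let $(X,0)\subset(\R^N,0)$ be a germ of a closed semialgebraic set of dimension $k\ge1$. Embeddings, homeomorphisms and families of homeomorphisms are now germs which preserve the origin. Replace $\omega$ by
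$$\omega_0(x,y)=\max\{\omega(x,y),\ |x|+|y|\}.$$
The thick deleted product $D(X,0)$ is $D_\eps=\{\omega_0<\eps\}$ for small $\eps$. The set $\HH((X,0),n)$ and the Gauss class are defined as before.

\begin{theo}\label{local}
Let $(X,0)$ be a germ of a closed semialgebraic set of dimension $k\ge1$. The conclusion of Theorem \ref{existence} holds for germs if $2n\ge 3k+2$, and the conclusion of Theorem \ref{classification} holds for germs if $2n\ge 3k+3$.
\end{theo}

\begin{proof}
We go through the previous sections and list what changes.

\emph{Section 2.} The estimate \eqref{close} and Lemma \ref{stable} hold for $\omega_0$. We define $\Sigma=\bigcap_\eps\overline{\nabla(D_\eps)}$. It is the set of limits of $\nabla q$ as $q\in\widetilde X$ tends to $(0,0)$. An LS germ $f$ is an embedding near $0$ if and only if $\widehat f$ has no zero. Lemmas \ref{necessary} and \ref{isotopy} hold with the same proofs, applied in small balls. The set $\Sigma_G$ is now the fiber over $(0,0)$ of the frontier of the graph of $\nabla G|_{\widetilde X}$. The frontier of a semialgebraic set has smaller dimension than the set, so $\dim\Sigma_G\le2k-1$.

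\emph{Section 3.} We normalize $G(0)=0$. In Lemma \ref{generic} we replace $S(Y)$ and $\mathcal T$ by the sets of limits obtained as $b,y,x\to0$. Then $\mathcal T$ is the fiber over $(0,0,0)$ of the frontier of the graph of $(b,y,x)\mapsto(v,w,u)$, so $\dim\mathcal T\le3k-1$. The choice of $A$ therefore requires only $3k-1+\dim T<2(n-1)$. The argument by contradiction, with triples tending to $0$, shows that for each $t$ the property $(*)$ holds for the intersection of $Y$ with some closed ball centered at $0$. We apply Lemma \ref{key} to this intersection. Every $\lambda\in\Sigma$ is a limit of pairs whose images lie in it, so again $\widehat{h\circ G}\in\mathcal K(\Phi_t)$. Thus Theorem \ref{linear} a) holds for $2n\ge3k+2$, and b) holds for $2n\ge3k+3$.

\emph{Section 4.} The set $W(\delta)$ is defined with $\omega_0$. All motions in the proof of Lemma \ref{contractible} are controlled by \eqref{close} or by the definition of $B$, except for the stretching, during which we must also keep $|x|+|y|$ small. For this, add the constants $-\delta$ and $\delta$ to the functions $\xi_j$. Pairs near $\lambda$ are close to the origin, so the corresponding numbers $c_j$ are $0$ and $1$. In cases (ii) and (iii) we get $-\delta\le\alpha(z)<\beta(z)\le\delta$, and the stretched pairs satisfy $|x|+|y|\le2|z|+2\delta=O(\delta)$. Step 5 does not occur. The rest of the section is unchanged, and $D(X,0)/\pm$ is dominated by a finite complex of dimension at most $2k-1$.

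The proofs of Theorems \ref{existence} and \ref{classification} now apply word for word.
\end{proof}

The proofs of Corollaries \ref{cohomology} and \ref{retract} carry over as well. In the first dimension not covered by \cite{BFJ} we obtain:

\begin{co}
If $k\ge3$, then the ambient equivalence classes of embeddings of $(X,0)$ into $(\R^{2k},0)$ are in bijection with $H^{2k-1}(D(X,0)/\pm;\Z)$.
\end{co}

For a compact semialgebraic set $Z$ let $CZ=\{(t,tp):t\ge0,\ p\in Z\}$. An embedding $f:Z\to\R^{n-1}$ gives the embedding $Cf(t,tp)=(t,tf(p))$ of $CZ$ into $\R^n$. The next example, in the spirit of \cite{BG}, shows that the thickening cannot be omitted.

\begin{ex}
{\rm Let $k\ge3$ and let $Z=S_1\cup S_2$ be a disjoint union of two round spheres of dimension $k-1$. Let $f_l:Z\to\R^{2k-1}$, $l\in\Z$, be smooth semialgebraic embeddings which agree on $S_1$ and have linking number $l$. Fix $p_0\in S_2$ and remove a thin horn from the cone:
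$$X=\{(t,tp)\in CZ:\ |p-p_0|\ge t\}.$$
The link of $Cf_l(X)$ consists of a fixed sphere and a smooth disc, and the disc can be shrunk. So the embedded topological type does not depend on $l$. On the other hand, $d(x)=O(|x|^2)$ on $CZ$, so $D(X,0)$ contains a punctured neighborhood of the origin in $CS_1\times CS_2$. This neighborhood is homotopy equivalent to $S^{2k-1}$, and on it the Gauss map of $Cf_l$ has degree $\pm l$. We get infinitely many ambient classes of embeddings of $(X,0)$ into $(\R^{2k},0)$.}
\end{ex}

\begin{ex}
{\rm The bounds in Theorem \ref{local} are sharp too. Let $Z$ be one of the sets of Example \ref{sharp}, for the dimensions $k-1$ and $n-1$. The cone $CZ$ is a Lipschitz retract of its ambient space, so we may use its ordinary deleted product. An equivariant map $\psi:\widetilde Z\to S^{n-2}$ gives the nowhere vanishing equivariant map
$$\big((t,tp),(t',t'p')\big)\mapsto\big(t-t',\ \min(t,t')\,|p-p'|\,\psi(p,p')\big).$$
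This construction respects homotopies. If $\psi$ is the Gauss map of $f$, the result is linearly homotopic to the Gauss map of $Cf$.

In case a) we get $\HH((CZ,0),n)\ne\emptyset$. But an embedding $g$ of $(CZ,0)$ into $(\R^n,0)$ would give the topological embedding $p\mapsto[\lim_{t\to0}g(t,tp)/t]$ of $Z$ into $S^{n-1}$. It is not onto, by the Borsuk--Ulam theorem and the existence of $\psi$. So $Z$ would embed into $\R^{n-1}$, which is false. In case b) the two cones have equal Gauss classes, and their local complements have different homotopy types.}
\end{ex}

\begin{re}
{\rm Of semialgebraic geometry we have used only cell decomposition, dimension theory, triangulation, Hardt's theorem and Theorem \ref{cells}. These hold in every o-minimal structure on the real field \cite{vdD}, \cite{KP}. So the theorems remain true with ``definable'' in place of ``semialgebraic''. In particular, Theorem \ref{local} applies to subanalytic germs, and hence to complex analytic germs.}
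\end{re}

\begin{thebibliography}{BDMS}

\bibitem[BDMS]{BDMS} L. Birbrair, M. Denkowski, D. L. Medeiros, J. E. Sampaio, \emph{Universality theorem for LNE H\"older triangles}, Int. Math. Res. Not. 2025, no. 11, rnaf123.

\bibitem[BFJ]{BFJ} L. Birbrair, A. Fernandes, Z. Jelonek, \emph{On the extension of bi-Lipschitz mappings}, Selecta Math. 27 (2021), no. 2; arXiv:2001.00753.

\bibitem[BG]{BG} L. Birbrair, A. Gabrielov, \emph{Ambient Lipschitz equivalence of real surface singularities}, Int. Math. Res. Not. 2019; arXiv:1707.04951.

\bibitem[BM]{BM} L. Birbrair, D. L. Medeiros, \emph{Ambient Lipschitz geometry of normally embedded surface germs}, arXiv:2311.18570.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

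\bibitem[FHPS]{FHPS} J. Fern\'andez de Bobadilla, S. Heinze, M. Pe Pereira, J. E. Sampaio, \emph{Moderately discontinuous homology}, Comm. Pure Appl. Math. 75 (2022).

\bibitem[FKT]{FKT} M. Freedman, V. Krushkal, P. Teichner, \emph{Van Kampen's embedding obstruction is incomplete for 2-complexes in $\R^4$}, Math. Res. Lett. 1 (1994), 167--176.

\bibitem[GE]{GE} M. Gromov, Ya. Eliashberg, \emph{Removal of singularities of smooth mappings}, Math. USSR Izv. 5 (1971), 615--639.

\bibitem[Ha]{Ha} A. Haefliger, \emph{Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. 37 (1962/63), 155--176.

\bibitem[Ku]{Ku} K. Kurdyka, \emph{On a subanalytic stratification satisfying a Whitney property with exponent 1}, Lecture Notes in Math. 1524, Springer, 1992, 316--322.

\bibitem[KP]{KP} K. Kurdyka, A. Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. 43 (2006), 137--177.

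\bibitem[dL]{dL} K. de Leeuw, \emph{Banach spaces of Lipschitz functions}, Studia Math. 21 (1961), 55--66.

\bibitem[Lef]{Lef} S. Lefschetz, \emph{Topics in topology}, Princeton Univ. Press, 1942.

\bibitem[Mas]{Mas} W. S. Massey, \emph{Higher order linking numbers}, J. Knot Theory Ramifications 7 (1998), 393--414.

\bibitem[Mel]{Mel} S. A. Melikhov, \emph{Lifting generic maps to embeddings. The double point obstruction}, arXiv:1711.03518.

\bibitem[NP]{NP} W. D. Neumann, A. Pichon, \emph{Lipschitz geometry does not determine embedded topological type}, in: Singularities in geometry, topology, foliations and dynamics, Birkh\"auser, 2017.

\bibitem[Paw]{Paw} W. Paw\l ucki, \emph{Lipschitz cell decomposition in o-minimal structures I}, Illinois J. Math. 52 (2008), 1045--1063.

\bibitem[SSS]{SSS} J. Segal, A. Skopenkov, S. Spie\.z, \emph{Embeddings of polyhedra in $\R^m$ and the deleted product obstruction}, Topology Appl. 85 (1998), 335--344.

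\bibitem[Sk]{Sk} A. Skopenkov, \emph{Embedding and knotting of manifolds in Euclidean spaces}, London Math. Soc. Lecture Note Ser. 347 (2008), 248--342; arXiv:math/0604045.

\bibitem[Sz]{Sz} A. Sz\H ucs, \emph{The Gromov--Eliashberg proof of Haefliger's theorem}, Studia Sci. Math. Hungar. 17 (1982), 303--318.

\bibitem[We]{We} C. Weber, \emph{Plongements de poly\`edres dans le domaine m\'etastable}, Comment. Math. Helv. 42 (1967), 1--27.

\end{thebibliography}

\end{document}
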